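\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\BQH}{BQH}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\textbf{On semisimple quantum cohomology, smooth spectral covers,\\ and unfoldings of hypersurface singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\scshape Abstract.} If the big quantum cohomology ring of a smooth projective variety is regular, then it is generically semisimple. We prove converses to this statement which hold for all smooth projective varieties. Assume generic semisimplicity. Then every point $\Spec K[x]/(x^r)$ of the small quantum spectrum deforms, in the big quantum cohomology, as the versal unfolding of an $A_r$-singularity. Every point of embedding dimension two at which $c_1$ is a scalar deforms as the versal unfolding of a quasi-homogeneous plane curve singularity. At points of higher embedding dimension at which $c_1$ is a scalar, regularity is decided by the small quantum connection. The proofs use the existence of the genus one Gromov--Witten potential and a formula for its residue along the discriminant.}

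\section{Introduction}

\subsection{Dubrovin's conjecture and smooth spectral covers}

Let $X$ be a smooth complex projective variety. Its small quantum cohomology $\QH(X)$ is a finite dimensional algebra over an algebraically closed field $K$, and its big quantum cohomology $\BQH(X)$ is a formal deformation of this algebra. Dubrovin \cite{Du} conjectured that $\BQH(X)$ is generically semisimple exactly when $D^b(X)$ has a full exceptional collection.

A stronger property is smoothness of the spectral cover, that is, regularity of the ring $\BQH(X)$. By a theorem of Hertling \cite[Theorem 5.6]{He1}, the quantum multiplication is then described by unfoldings of isolated hypersurface singularities. Manin \cite{Ma} and Hertling, Manin and Teleman \cite[Problem 2.8]{HMT} asked which varieties have this property.

\subsection{Earlier work}

Cruz Morales, Mellit, Perrin and Smirnov \cite{CMMPS} proved that $\BQH(\IG(2,2n))$ is regular by computing four-point invariants. They deduced generic semisimplicity and, assuming convergence, identified an $A_{n-1}$-singularity. Perrin and Smirnov \cite{PS} treated coadjoint varieties, where all simple singularities occur. Li, Liu, Yu and Zhang \cite{LLYZ} recently proved regularity for every $G/P$, using Rietsch's mirror.

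Each of these proofs depends on the geometry of a particular variety. Some geometric input is needed, because the axioms of genus zero do not suffice. For example, the Frobenius manifold of the dihedral group $I_2(m)$ is generically semisimple and has the algebra $K[x]/(x^2)$ at the origin, but its spectral cover $x^2=t^{m-2}$ is singular for $m>3$.

\subsection{Generic semisimplicity forces smoothness}

We show that in low corank no knowledge of the variety is needed. Let $A$ be a local factor of $\QH(X)$, with maximal ideal $\fm$, and let $B_A$ be the corresponding factor of $\BQH(X)$. The \emph{corank} of $A$ is $\dim\fm/\fm^2$. We call $A$ \emph{conformal} if the image of $c_1(X)$ in $A$ is a scalar.

Our first result is proved in Section~\ref{sec:one}.

\medskip\noindent\textbf{Theorem A.} \emph{Let $X$ be a smooth projective variety such that $\BQH(X)$ is generically semisimple, and let $A\simeq K[x]/(x^r)$ be a local factor of $\QH(X)$. Then $B_A$ is regular. It is the Jacobian ring of a versal unfolding of the $A_r$-singularity.}
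\medskip

The next two results are proved in Section~\ref{sec:conf}.

\medskip\noindent\textbf{Theorem B.} \emph{Let $\BQH(X)$ be generically semisimple, and let $A$ be a conformal local factor of $\QH(X)$ of corank two. Then $B_A$ is regular. It is the Jacobian ring of a versal unfolding of a quasi-homogeneous plane curve singularity.}
\medskip

When $\BQH(X)$ is generically semisimple, a conformal factor carries a $\QQ$-grading. It is given by an explicit operator \eqref{eq:Q}, built from $\QH(X)$ and the grading of $H^*(X)$.

\medskip\noindent\textbf{Theorem C.} \emph{Let $\BQH(X)$ be generically semisimple, and let $A$ be a conformal local factor of any corank $k$. Then $B_A$ is regular if and only if $A$ is a complete intersection whose minimal homogeneous generators and relations have degrees $q_1,\dots,q_k$ and $d_1,\dots,d_k$ which, in a suitable order, satisfy}
\[
q_i>0,\qquad d_i\ge\max(q_i,1-q_i).
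\]
\emph{In that case $d_i=1-q_i$, and $B_A$ is the Jacobian ring of a versal unfolding of a quasi-homogeneous singularity with weights $q_i$.}
\medskip

Since a regular $\BQH(X)$ is generically semisimple \cite{CMMPS}, we get the following answer to the question of \cite{HMT} for a class of varieties defined by small quantum cohomology alone.

\medskip\noindent\textbf{Corollary D.} \emph{Suppose that every local factor of $\QH(X)$ has corank at most one, or is conformal of corank two. Then the spectral cover of $X$ is smooth if and only if $\BQH(X)$ is generically semisimple.}
\medskip

No convergence, group action or mirror is assumed. In particular, in these cases the hypersurface singularities found in \cite{CMMPS,PS} are a consequence of semisimplicity itself.

\subsection{The role of genus one}

Givental \cite{Gi} and Dubrovin and Zhang \cite{DZ} express the genus one potential in genus zero terms on the semisimple locus. Their expression may have poles along the discriminant, whereas the actual Gromov--Witten potential is a power series. Hertling \cite[Theorem 6.3]{He2} computed the pole along caustics of type $I_2(m)$; see also \cite{St}. He also used the same formula to compute the variance of the spectrum of a quasi-homogeneous singularity. We follow both of his ideas.

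The main new ingredient is Theorem~\ref{thm:res}. If the spectral cover is transversally a singular plane curve, with any number of sheets, then the residue is $-D\nu/48$, where $\nu$ is the Milnor number of the curve and $D\neq0$. For Theorems B and C we combine a local variance identity with the fact that the spectral cover is reduced and Lagrangian.

\subsection{What remains open}

We prove neither direction of Dubrovin's conjecture, and our answer to the question of \cite{HMT} is not complete: we do not treat non-conformal factors of corank at least two. The statement we expect in general is given in Section~\ref{sec:ex}.

\section{Conventions and notation}\label{sec:conv}

\subsection{Quantum cohomology}

Let $H$ be the even rational cohomology of $X$, with Poincar\'e pairing $\eta$. Choose a homogeneous basis $\Delta_0=1,\Delta_1,\dots,\Delta_s$ and dual coordinates $t_0,\dots,t_s$. Degrees are complex degrees.

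The field $K$ is an algebraic closure of the fraction field of the Novikov ring of numerical curve classes. If $X$ is Fano, one may instead take any algebraically closed field of characteristic zero and give the Novikov variables any nonzero values in it.

Put $\cO=K[[t_0,\dots,t_s]]$ and
\[
B=\BQH(X)=H\otimes\cO,\qquad \QH(X)=B/(t_0,\dots,t_s).
\]
We identify $B$ with the module of vector fields on $\cO$ by $\Delta_a\mapsto\partial/\partial t_a$. For $V\in B$, let $C_V$ be quantum multiplication by $V$, and let $\partial_V$ be coefficientwise differentiation of elements of $B$ along $V$. The Euler field and the grading operator are
\[
E=c_1(X)+\sum_a(1-\deg\Delta_a)t_a\Delta_a,\qquad \mu(\Delta_a)=\bigl(\deg\Delta_a-\tfrac12\dim X\bigr)\Delta_a .
\]
The operator $\mu$ is skew with respect to $\eta$. Homogeneity of the genus zero potential gives
\begin{equation}\label{eq:hom}
\partial_V(C_E)=C_V+[C_V,\mu].
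\end{equation}

\subsection{Sheets}

From now on $B$ is generically semisimple. Then $X$ has no odd cohomology \cite{HMT}, and $B$ is reduced.

Let $\Omega$ be an algebraic closure of the fraction field of $\cO$. Vector fields extend uniquely to derivations of $\Omega$. The \emph{sheets} are the $\cO$-algebra homomorphisms $\eps_i\colon B\to\Omega$. Let $\psi_i$ be the corresponding orthonormal eigenbasis of $B\otimes\Omega$, and put
\[
u_i=\eps_i(E),\qquad \mu_{ij}=\eta(\psi_i,\mu\psi_j).
\]
The diagonal and off-diagonal entries of \eqref{eq:hom} read
\begin{align}
V(u_i)&=\eps_i(V),\label{eq:du}\\
(u_i-u_j)\,\eta(\psi_i,\partial_V\psi_j)&=-\bigl(\eps_i(V)-\eps_j(V)\bigr)\mu_{ij}\qquad(i\ne j).\label{eq:rot}
\end{align}
In particular the forms $du_i$ are linearly independent, and the $u_i$ are distinct.

By Hensel's lemma, $B=\prod_AB_A$, where $A$ runs over the local factors of $\QH(X)$. Let $e_A\in B$ be the unit of $B_A$, and write $i\in A$ if $\eps_i(e_A)=1$. Let $\delta$ and $\delta_A$ be the discriminants of $B$ and $B_A$ over $\cO$. They are well defined up to units.

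\subsection{The genus one potential}

The genus one potential $G$ of $X$ is an element of $\cO$. It is homogeneous and satisfies Getzler's relation \cite{Ge}. Hence, by \cite[Theorem 3]{DZ},
\begin{equation}\label{eq:G}
dG=\frac12\sum_{i<j}\mu_{ij}^2\,d\log(u_i-u_j)+\frac1{48}\,d\log\delta,
\end{equation}
with $\delta$ computed in the basis $\Delta_a$. This is the formula $G=\log(\tau_I/J^{1/24})$ of \cite{DZ}, since $\delta$ is a constant multiple of $J^{-2}$. Its proof is an algebraic computation in the frame $\psi_i$, and is therefore valid in the differential field $\Omega$. As a check on signs, for $\mathbb P^1$ one has $\mu_{12}^2=-1/4$, and \eqref{eq:G} gives $dG=-dt_1/24$.

\section{Geometry of the spectral cover}\label{sec:geom}

Fix a local factor $A$ of corank $k$. In this section $t_a$ may be any formal coordinates on $\cO$. Put
\[
p_a=e_A\,\partial/\partial t_a\in B_A,\qquad u=e_AE\in B_A .
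\]
All derivations are $K$-linear and continuous.

\subsection{The Lagrangian property}

The following facts are standard in the analytic setting \cite{He1}. We include proofs in the formal one.

\begin{lemma}\label{lem:lag}
For derivations $Z,Z'$ of $B_A$ one has
\begin{equation}\label{eq:lag}
Z(u)=\sum_ap_aZ(t_a),\qquad \sum_a\bigl(Z(p_a)Z'(t_a)-Z'(p_a)Z(t_a)\bigr)=0.
\end{equation}
If $f\in\cO[p]$ vanishes in $B_A$, then $B_A$ has a derivation $X_f$ with
\[
X_f(t_a)=\partial f/\partial p_a,\qquad X_f(p_a)=-\partial f/\partial t_a .
\]
\end{lemma}

\begin{proof}
The sheets $i\in A$ embed $B_A$ in a product of copies of $\Omega$, and $\eps_i(p_a)=\partial_au_i$ by \eqref{eq:du}. Since $B_A$ is generically \'etale over $\cO$, we have $\eps_i\circ Z=\sum_a\eps_i(Zt_a)\,\partial_a\circ\eps_i$. This gives \eqref{eq:lag}, the second identity by symmetry of second derivatives.

Differentiating $f(t,\partial u_i)=0$ shows that the derivation $\sum_a\eps_i(\partial f/\partial p_a)\partial_a$ of $\Omega$ sends $\eps_i(p_b)$ to $-\eps_i(\partial f/\partial t_b)$. Hence these derivations together preserve $B_A$.
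\end{proof}

\begin{lemma}\label{lem:lift}
Let $V\in B$ satisfy $e_AV=\lambda(u-c\,e_A)$ with $\lambda,c\in K$. Then $V$ lifts to a derivation $\xi$ of $B_A$, given by
\[
\xi(e_AW)=e_A\bigl([V,W]+\lambda W\bigr)\qquad(W\in B).
\]
Moreover $V(\log\delta_A)=2\tr\xi$, where the trace is that of the matrix of $\xi$ in the $\cO$-basis used to compute $\delta_A$.
\end{lemma}

\begin{proof}
For $i\in A$ we have $V(u_i)=\lambda(u_i-c)$. Therefore
\[
V(\eps_i(W))=V(Wu_i)=[V,W]u_i+\lambda Wu_i,
\]
which is the first claim. The second follows from $\delta_A=\det(\eps_i(b_j))^2$, where $b_j$ is the basis.
\end{proof}

\subsection{The transversal slice}

After a linear change of coordinates, we may assume that $x_1=p_1,\dots,x_k=p_k$ reduce to minimal generators of $\fm\subset A$. Write $t'$ for the coordinates other than $t_1,\dots,t_k$, and put
\[
B_A^0=B_A/(t')=K[[t_1,\dots,t_k,x_1,\dots,x_k]]/I .
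\]
This ring is free over $K[[t_1,\dots,t_k]]$, with closed fibre $A$.

\begin{lemma}\label{lem:slice}
There is an isomorphism $B_A\simeq B_A^0[[t']]$. In particular $B_A^0$ is reduced, and it is regular if and only if $B_A$ is. The ideal $I$ is closed under the Poisson bracket. The identities \eqref{eq:lag} hold for derivations of $B_A^0$, with the sums taken over $a=1,\dots,k$.
\end{lemma}

\begin{proof}
For each coordinate $t_a$ in $t'$, write $p_a=h_a(t,x)$ in $B_A$. The derivations $X_{p_a-h_a}$ send $t_b$ to $\delta_{ab}$ for all $t_b$ in $t'$. Zariski's lemma \cite[Lemma 4]{Za} now gives the isomorphism.

A derivation of $B_A^0$ extends to a derivation of $B_A^0[[t']]$ killing $t'$, which gives the last claim. Finally, if $f,g$ are relations of $B_A$ involving only $t$ and $x$, then $X_f(g)=0$ in $B_A$. The expression $X_f(g)$ is the Poisson bracket in the variables $t_1,\dots,t_k,x_1,\dots,x_k$. Now set $t'=0$.
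\end{proof}

\subsection{Unfoldings}

The next statement is the formal version of \cite[Theorem 5.6]{He1}. It is proved by the classical construction of a generating family.

\begin{prop}\label{prop:unf}
If $B_A$ is regular, there is a series $W\in K[[x,t]]$ such that
\[
B_A=K[[x,t]]/(\partial W/\partial x_1,\dots,\partial W/\partial x_k),\qquad p_a=\partial W/\partial t_a,\qquad u=W .
\]
Thus $A$ is the Milnor algebra of $W_0=W|_{t=0}$, and $W$ is a versal unfolding of $W_0$.
\end{prop}

\begin{proof}
The relations of $A$ lie in $(x)^2$. So regularity of $B_A^0$ means that the linear parts of elements of $I$ span the space $\langle t_1,\dots,t_k\rangle$. Hence $B_A=K[[x,t']]$, and in this ring $t_i=\tau_i(x,t')$ for $1\le i\le k$.

Put $S=u-\sum_ix_i\tau_i\in K[[x,t']]$. By \eqref{eq:lag}, $\partial S/\partial x_i=-\tau_i$, and $\partial S/\partial t_a=p_a$ for $t_a$ in $t'$. Then $W=S(x,t')+\sum_ix_it_i$ has the required properties. It is versal because the $p_a$ span $A$.
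\end{proof}

\section{The genus one form of a local factor}\label{sec:theta}

We isolate the contribution of $A$ to \eqref{eq:G} by setting
\begin{equation}\label{eq:theta}
\theta_A=\frac12\sum_{i<j,\ i,j\in A}\mu_{ij}^2\,d\log(u_i-u_j)+\frac1{48}\,d\log\delta_A .
\end{equation}

\begin{prop}\label{prop:reg}
The form $\theta_A$ has no poles: $\theta_A(V)\in\cO$ for all $V\in B$.
\end{prop}

\begin{proof}
Let $A'\ne A$ be another local factor. Consider the $\cO$-linear map
\[
\Gamma=e_A\circ\partial_{e_A}\colon B_{A'}\to B_A .
\]
By \eqref{eq:rot} with $V=e_A$, its matrix entries are $\Gamma_{ij}=-\mu_{ij}/(u_i-u_j)$. Hence
\[
\sum_{i\in A,\,j\in A'}\mu_{ij}^2\,V\log(u_i-u_j)=-\sum_{i\in A,\,j\in A'}\bigl(\eps_i(V)-\eps_j(V)\bigr)\Gamma_{ij}\,\mu_{ij}.
\]
The right side is the trace of the composition of $C_V\Gamma-\Gamma C_V$ with the block $B_A\to B_{A'}$ of $\mu$, so it lies in $\cO$. Since $G\in\cO$, formula \eqref{eq:G} shows that $\sum_A\theta_A$ has no poles.

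If $V\in B_{A'}$ with $A'\neq A$, then $V(u_i)=0$ for $i\in A$, and $V(\log\delta_A)\in\cO$ by Lemma~\ref{lem:lift} with $\lambda=0$. So $\theta_A(V)\in\cO$. If $V\in B_A$, the same argument gives $\theta_{A'}(V)\in\cO$ for all $A'\ne A$, and therefore $\theta_A(V)\in\cO$.
\end{proof}

This is the only place where the existence of $G$ is used.

\section{Points of corank one}\label{sec:one}

Let $A\simeq K[x]/(x^r)$ with $r\ge2$; for $r=1$ Theorem A is trivial. Choose linear coordinates as in Section~\ref{sec:geom}, and write $t=t_1$ and $x=p_1$. Then $B_A=\cO[x]/(f)$, where $f$ is monic of degree $r$ and reduces to $x^r$ at the origin. Its roots are $x_i=\eps_i(x)$. Letters $x$ and $t$ in subscripts denote partial derivatives.

Represent $u$ by a polynomial in $\cO[x]$, and put
\[
w=u_x,\qquad v=x-u_t .
\]
We have $\partial_tu_i=x_i$ and $\partial_tx_i=-f_t/f_x$. Hence $wf_t+vf_x$ vanishes at all roots of $f$. So there is $D\in\cO[x]$ with
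\begin{equation}\label{eq:key}
wf_t+vf_x=Df,\qquad\text{and also}\qquad w_t+v_x=1 .
\end{equation}

\subsection{The polar part}

We write $\equiv$ for congruence modulo $\cO$, and we use repeatedly that
\begin{equation}\label{eq:euler}
\sum_i\frac{g(x_i)}{f_x(x_i)}\in\cO\qquad\text{for all }g\in\cO[x].
\end{equation}

\begin{prop}\label{prop:polar}
Let $\Hess f=f_{xx}f_{tt}-f_{xt}^2$. Then
\[
\theta_A(\partial_t)\equiv\frac1{48}\sum_i\frac{w\,\Hess f}{f_x^2}(x_i).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the numbers $m_{ij}=\eta(\psi_i,\partial_t\psi_j)$.} On $B_A$ we have $\eta(a,b)=\sum_i(ab\rho/f_x)(x_i)$ for a unit $\rho$. Multiplying by $\sqrt\rho$, which lies in $B_A$, we may assume $\rho=1$. Then $\psi_j=f_x(x_j)^{1/2}\ell_j$, where $\ell_j$ is the Lagrange interpolation polynomial.

The connection $e_A\partial_t$ differs by an $\cO$-linear operator from coefficientwise differentiation of polynomials of degree less than $r$. For $i\neq j$, the latter sends $\ell_j$ to a polynomial whose value at $x_i$ is
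\[
-(\partial_tx_i)\,\ell_j'(x_i)=\frac{f_t(x_i)}{(x_i-x_j)f_x(x_j)} .
\]
An $\cO$-linear operator has matrix entries $s(x_i,x_j)/(f_x(x_i)f_x(x_j))^{1/2}$ with $s\in\cO[x,y]$. Since $m_{ij}=-m_{ji}$, we may symmetrize the numerator, and we obtain
\[
m_{ij}=\frac{\Phi(x_i,x_j)}{(x_i-x_j)\,(f_x(x_i)f_x(x_j))^{1/2}},
\]
where $\Phi\in\cO[x,y]$ is symmetric and $\Phi(x,x)=f_t$.

\emph{Step 2: summation over one index.} Put $P(x,y)=\Phi(x,y)^2\,\dfrac{u(x)-u(y)}{x-y}$. By \eqref{eq:rot}, the first term of $\theta_A(\partial_t)$ is
\[
T=\frac12\sum_{i<j}m_{ij}^2\,\frac{u_i-u_j}{x_i-x_j}=\frac14\sum_{i\ne j}\frac{P(x_i,x_j)}{(x_i-x_j)^2f_x(x_i)f_x(x_j)} .
\]
Fix $i$ and apply the residue theorem to $P(x_i,y)\,dy/\bigl((y-x_i)^2f(y)\bigr)$. Its residue at infinity is the value at $x_i$ of a polynomial in $\cO[x]$ independent of $i$. By \eqref{eq:euler} it can be discarded, and only the residue at $y=x_i$ remains.

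Let $P_0=P(x,x)=f_t^2w$, and let primes denote $\partial/\partial x$. Expanding the symmetric polynomial $P$ about the midpoint gives
\[
P(x,x+h)=P_0+\tfrac12P_0'\,h+\Bigl(\tfrac18P_0''+2\sigma f_tw+\tfrac1{24}f_t^2w_{xx}\Bigr)h^2+\cdots
\]
for some $\sigma\in\cO[x]$. Therefore $T\equiv-\frac14\sum_i(R/f_x^2)(x_i)$, where
\begin{equation}\label{eq:R}
R=\tfrac18P_0''+2\sigma f_tw+\tfrac1{24}f_t^2w_{xx}-\frac{f_{xx}}{4f_x}P_0'+\Bigl(\frac{f_{xx}^2}{4f_x^2}-\frac{f_{xxx}}{6f_x}\Bigr)P_0 .
\end{equation}

\emph{Step 3: simplification.} All expressions are now evaluated at a root of $f$. We write $\sim$ for equality up to $f_x$ times a polynomial. By \eqref{eq:euler}, such terms in $R$ can be discarded.

Put $N=wf_t=Df-vf_x$, so that $P_0=f_tN$. At a root,
\[
N=-vf_x,\qquad N'=(D-v_x)f_x-vf_{xx},\qquad N''\sim(D-2v_x)f_{xx}-vf_{xxx}.
\]
In particular $f_tw\sim0$, so $\sigma$ drops out of \eqref{eq:R}. Further,
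\begin{align*}
P_0&=-vf_tf_x,\\
P_0'&=f_x\bigl((D-v_x)f_t-vf_{xt}\bigr)-vf_tf_{xx},\\
P_0''&\sim-2vf_{xt}f_{xx}+f_t\bigl((D-2v_x)f_{xx}-vf_{xxx}\bigr).
\end{align*}
Substitute these in \eqref{eq:R}. The terms $vf_{xt}f_{xx}$ cancel, and so do the terms $vf_tf_{xx}^2/f_x$. What is left is
\[
R\sim-\tfrac18Df_tf_{xx}+\tfrac1{24}f_t\,(vf_{xxx}+w_{xx}f_t).
\]
We also have $N''=w_{xx}f_t+2w_xf_{xt}+wf_{xxt}$. Comparing the two expressions for $N''$ and using $f_tw\sim0$, we get
\[
R\sim-\tfrac1{12}f_t\bigl((D+v_x)f_{xx}+w_xf_{xt}\bigr).
\]

For the second term of $\theta_A(\partial_t)$, we may take $\delta_A=\pm\prod_if_x(x_i)$. Then
\[
\partial_t\log\delta_A\equiv-\sum_i(f_tf_{xx}/f_x^2)(x_i).
\]
Adding the two terms and using $v_x-1=-w_t$, we find
\[
\theta_A(\partial_t)\equiv\frac1{48}\sum_i\frac{(D-w_t)f_t\,f_{xx}+w_xf_t\,f_{xt}}{f_x^2}(x_i).
\]
Finally, differentiating the first identity of \eqref{eq:key} in $t$ and in $x$ gives
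\[
(D-w_t)f_t\sim wf_{tt}+vf_{xt},\qquad w_xf_t\sim-wf_{xt}-vf_{xx}.
\]
So the last numerator is $\sim w\Hess f$.
\end{proof}

\subsection{The residue}

Now set $t'=0$. By Lemma~\ref{lem:slice}, $B_A^0=K[[t,x]]/(f)$ is a reduced plane curve. Hence $\delta_A$ does not vanish identically on the line $t'=0$, and the formula of Proposition~\ref{prop:polar} can be restricted to this line.

\begin{thm}\label{thm:res}
Suppose that the curve $B_A^0$ is singular, with Milnor number $\nu$. Then $D(0)\ne0$, and
\[
\Res_{t=0}\,\theta_A|_{t'=0}=-\frac{D(0)\,\nu}{48}.
\]
\end{thm}

\begin{proof}
By \eqref{eq:key}, the vector field $\zeta=w\partial_t+v\partial_x$ has divergence $1$ and satisfies $\zeta f=Df$. It vanishes at the origin. Otherwise Zariski's lemma would make $B_A^0$ a power series ring over a reduced Artinian local ring, hence regular.

As in \cite{Sa}, choose coordinates $y_1,y_2$ in which the semisimple part of $\zeta$ is diagonal. Its two eigenvalues have sum $1$. The ideal $(f)$ is generated by an eigenvector $\tilde f$ with eigenvalue $D(0)$.

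Suppose that $D(0)=0$. The monomials of weight zero are powers of a single monomial, so $\tilde f$ is a monomial times a unit. Since the curve is reduced and singular, this monomial is $y_1y_2$. But $y_1y_2$ has weight $1$, a contradiction. Hence $D$ is a unit.

By Proposition~\ref{prop:polar}, $48$ times the residue is a Grothendieck residue, which we transform using $f=(w/D)f_t+(v/D)f_x$:
\[
\Res\begin{bmatrix}w\Hess f\;dx\wedge dt\\ f,\ f_x\end{bmatrix}
=\Res\begin{bmatrix}D\Hess f\;dx\wedge dt\\ f_t,\ f_x\end{bmatrix}
=-D(0)\,\nu .
\]
The last equality holds because the Hessian spans the socle of the Milnor algebra and has residue $\nu$ with respect to $(f_x,f_t)$; see \cite[Chapter 5]{GH}.
\end{proof}

\begin{rmk}
The theorem uses only the genus zero structure, so it holds for any generically semisimple formal Frobenius manifold with Euler field. For $I_2(m)$ we have $f=x^2-t^{m-2}$, $D=2(m-2)/m$ and $\nu=m-3$. We recover the known residue $-(m-2)(m-3)/24m$ of \cite{He2,St}.
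\end{rmk}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:reg}, the residue in Theorem~\ref{thm:res} would have to vanish. So $B_A^0$ is regular, and hence so is $B_A$. In Proposition~\ref{prop:unf}, $W_0$ is a series in one variable with Milnor number $r$. It is therefore an $A_r$-singularity.
\end{proof}

\section{Conformal points}\label{sec:conf}

Let $A$ be conformal, with $c_1(X)$ mapping to $c\in K$. Put $\mu_A=e_A\,\mu\,e_A$. At the origin, define an operator on $A$ by
\begin{equation}\label{eq:Q}
Q(a)=\mu_A(a)-a\star\mu_A(e_A).
\end{equation}

\subsection{The grading}

The vector field $V=(E-c)\star e_A$ vanishes at the origin. By Lemma~\ref{lem:lift}, applied with $\lambda=1$ on $B_A$ and $\lambda=0$ on the other factors, it lifts to a derivation $\xi$ of $B$.

\begin{lemma}\label{lem:grading}
The derivation $\xi$ is semisimple with rational eigenvalues. It induces the operator $Q$ on $A$.
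\end{lemma}

\begin{proof}
Take the Jordan decomposition of $\xi$ on the finite dimensional quotients $B/(t)^jB$ and pass to the limit. Let $Z$ be either the nilpotent part of $\xi$, or the derivation obtained from the semisimple part by applying to its eigenvalues a $\QQ$-linear map $K\to K$ which kills $1$. In both cases $Z$ is a derivation of $B$ preserving $\cO$.

The element $E$ is a sum of eigenvectors of $\xi$ with eigenvalues $0$ and $1$, so $Z(E)=0$. Thus the vector field $Z|_{\cO}$ kills all $u_i$, and it vanishes by \eqref{eq:du}. Since $B$ is reduced and generically \'etale over $\cO$, we get $Z=0$. This proves the first claim.

At the origin, Lemma~\ref{lem:lift} gives $\xi(a)=a-e_A\,\partial_aV$ for $a\in A$. Now
\[
\partial_aV=(\partial_aC_E)e_A+(C_E-c)\,\partial_ae_A ,
\]
and $e_A(C_E-c)=0$ at the origin. By \eqref{eq:hom} we obtain $\xi(a)=Q(a)$.
\end{proof}

We call the eigenvalues of $\xi$ \emph{degrees}. Choose the coordinates $t_a$ of Section~\ref{sec:geom} to be homogeneous. If $x_i$ has degree $q_i$, then $t_i$ has degree $1-q_i$, by Lemma~\ref{lem:lift}. The derivation $\xi$ descends to $B_A^0$.

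If $A$ is a complete intersection, then by flatness $I$ is generated by homogeneous lifts $f_1,\dots,f_k$ of its relations. Let $d_i$ be their degrees. Since $A$ is Artinian and the $x_i$ are minimal generators, we have:
\begin{itemize}
\item[$(*)$] for each $i$, some relation of $A$ contains a pure power $x_i^a$, and necessarily $a\ge2$.
\end{itemize}

\subsection{The variance identity}

Put $\varphi(z)=z(z-1)$. This function satisfies $\varphi(z)=\varphi(1-z)\ge-1/4$, and it is increasing for $z\ge1/2$.

\begin{prop}\label{prop:var}
The variance of the eigenvalues of $Q$ is one sixth of their mean. In particular, suppose that $A$ is a complete intersection, and that either all $q_i$ are positive or the relations are pure powers of the $x_i$. Then
\begin{equation}\label{eq:var}
\sum_i\varphi(d_i)=\sum_i\varphi(q_i).
\end{equation}
\end{prop}

\begin{proof}
We have $V(u_i-u_j)=u_i-u_j$ for $i,j\in A$. Hence \eqref{eq:theta} and Lemma~\ref{lem:lift} give
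\[
\theta_A(V)=-\tfrac14\tr\mu_A^2+\tfrac1{24}\tr\xi .
\]
By Proposition~\ref{prop:reg}, the left side vanishes at the origin, because $V$ does. So $\tr\mu_A^2=\frac16\tr Q$ there.

The operator $Q$ preserves the powers of $\fm$, and $\mu_A-Q$ is multiplication by an element of $A$. Hence the eigenvalues of $\mu_A$ are those of $Q$ shifted by a constant. Since $\tr\mu_A=0$, the first claim follows.

In the two cases of the second claim, the Hilbert series of $A$ is a positive constant times $\prod_i\frac{(T^{d_i}-1)/d_i}{(T^{q_i}-1)/q_i}$, where a factor with $q_i=d_i=0$ is read as $1$. The mean is therefore $\frac12\sum(d_i-q_i)$, and the variance is $\frac1{12}\sum(d_i^2-q_i^2)$. This gives \eqref{eq:var}.
\end{proof}

\subsection{A regularity criterion}

Let $Z$ be a derivation of $B_A^0$ killing $x_1,\dots,x_k$. Applying \eqref{eq:lag} to the pair $\xi,Z$ gives
\begin{equation}\label{eq:tangent}
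\sum_iq_i\,x_i\,Z(t_i)=0\quad\text{in }B_A^0 .
\end{equation}

\begin{lemma}\label{lem:jac}
If $A$ is a complete intersection with $0<q_i<1$ and $d_i=1-q_i$ for all $i$, then $B_A$ is regular.
\end{lemma}

\begin{proof}
All variables have positive degree. The matrix $(\partial f_i/\partial t_j)(0)$ is block diagonal, with one block for each value of $q_i$. It suffices to show that it is invertible. Suppose not. Let $q$ be the least value whose block is singular, and put $S=\{i: q_i<q\}$.

A relation $f_i$ with $i\notin S$ has degree at most $1-q$. So it does not involve the $t_j$ with $j\in S$. It involves the $t_j$ with $q_j=q$ only linearly, with constant coefficients. Hence some nonzero constant vector field $\sum_{q_j=q}z_j\,\partial/\partial t_j$ kills all $f_i$ with $i\notin S$.

The matrix $(\partial f_i/\partial t_j)_{i,j\in S}$ is invertible. So there are unique series $z_j$, for $j\in S$, such that
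\[
Z=\sum_{q_j\le q}z_j\,\partial/\partial t_j
\]
kills all the $f_i$. For $j\in S$ the series $z_j$ has degree $q-q_j>0$, so it vanishes at the origin.

Now \eqref{eq:tangent} gives $\sum_{q_j=q}z_jx_j=0$ in $\fm/\fm^2$. This contradicts the minimality of the generators.
\end{proof}

\begin{proof}[Proof of Theorem C]
Assume the stated inequalities. Then $\varphi(d_i)\ge\varphi(q_i)$ for all $i$, so \eqref{eq:var} forces $d_i=\max(q_i,1-q_i)$.

Let $M=\max q_i$ and $m=\min q_i$. By $(*)$, some relation has degree at least $2M$. If $M\ge1/2$, this exceeds every $\max(q_i,1-q_i)$, which is impossible. So all $q_i<1/2$ and $d_i=1-q_i$. By Lemma~\ref{lem:jac}, $B_A$ is regular.

Conversely, let $B_A$ be regular. The series $W_0-c$ of Proposition~\ref{prop:unf} is homogeneous of degree $1$. Its partial derivatives are the relations of $A$, so $d_i=1-q_i$.

Suppose that $m\le0$. Then $(*)$, applied to a generator of degree $m$, gives $1-M\le2m$. In particular $M\geq1$. Applied to a generator of degree $M$, it gives $1-m\ge2M$. Together these imply $3m\ge1$, a contradiction. So $m>0$, and then $2M\le1-m<1$. Thus $0<q_i<1/2$ and $d_i=\max(q_i,1-q_i)$, and $W_0-c$ is quasi-homogeneous with weights $q_i$.
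\end{proof}

\subsection{Corank two}

Let $k=2$. The Frobenius algebra $A$ is Gorenstein of embedding dimension two. It is therefore a complete intersection, by Serre's theorem \cite[Corollary 21.20]{Ei}. Order the degrees so that $q_1\le q_2$ and $d_1\ge d_2$.

\begin{lemma}\label{lem:range}
We have $0<q_1\le q_2<1/2$.
\end{lemma}

\begin{proof}
Suppose first that $q_1\le0$ and $q_2<1$. Then $t_1$ and $t_2$ have positive degree. The non-leading coefficients of the characteristic polynomial of $x_1$ over $K[[t_1,t_2]]$ have degree $\le0$ and vanish at the origin, so they are zero. Thus $x_1$ is a nonzero nilpotent element of the reduced ring $B_A^0$, which is absurd.

Suppose next that $q_1\le0$ and $q_2\ge1$. By $(*)$, one relation of $A$ contains a power $x_1^a$, with $a$ chosen minimal, and the other contains a power $x_2^b$. For degree reasons, these relations are $x_1^a$ and $x_2^b$ times units. Then
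\[
\sum\varphi(d_i)-\sum\varphi(q_i)=(a-1)q_1\bigl((a+1)q_1-1\bigr)+(b-1)q_2\bigl((b+1)q_2-1\bigr)>0,
\]
contrary to \eqref{eq:var}. Hence $q_1>0$.

Finally, suppose that $q_2\ge1/2$. By $(*)$ we have $d_1\ge2q_2$, so
\[
\varphi(d_1)-\varphi(q_2)\ge q_2(3q_2-1)\ge\tfrac14 .
\]
If $q_1<1$, then $\varphi(d_2)-\varphi(q_1)>-1/4$. If $q_1\ge1$, this difference is positive, since $d_2\ge2q_1$. Both cases contradict \eqref{eq:var}.
\end{proof}

All variables now have positive degree, so $f_1$ and $f_2$ are weighted homogeneous polynomials.

\begin{lemma}\label{lem:degrees}
We have $d_1\ge1-q_1$ and $d_2\ge1-q_2$.
\end{lemma}

\begin{proof}
If $d_1<1-q_1$, then $t_1$ occurs in neither relation. Then \eqref{eq:tangent} with $Z=\partial/\partial t_1$ gives $x_1=0$, which is false.

Suppose that $d_2<1-q_2$. Then $g=f_2$ is a polynomial in $x_1,x_2$ alone, and it lies in $(x_1,x_2)^2$. Write $f=f_1$.

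The complete intersection $f=g=0$ is reduced, so $dg$ does not vanish identically on any of its components. It follows that $g$ is squarefree. It also follows that $f(0,t)\ne0$, for otherwise the plane $x=0$ would be a component.

By Lemma~\ref{lem:slice}, the bracket $g_{x_1}f_{t_1}+g_{x_2}f_{t_2}$ lies in $I$. Its degree is $d_1+d_2-1<d_1$, so it is a multiple of $g$. The same then holds with $f$ replaced by its part $F$ of ordinary degree $j$ in $(t_1,t_2)$, for any $j$. Choose $j\ge1$ with $F(0,t)\ne0$.

Parametrize a branch of the curve $g=0$ by $x=(\alpha s^a,\beta s^b)$, where $a/b=q_1/q_2\le1$. For $s\ne0$, the gradient of $g$ is nonzero and annihilates the vector $(q_1x_1,q_2x_2)$. So the binary form $F(x,\cdot)$ is proportional to $(q_1x_1t_1+q_2x_2t_2)^j$.

Let $s$ tend to $0$. If $\alpha=0$, then $F(0,t)$ is a multiple of $t_2^j$. If $\alpha\ne0$, then $F$ is its coefficient of $t_1^j$ times $(t_1+\kappa s^{b-a}t_2)^j$ for a constant $\kappa$, so $t_1^j$ occurs in $F(0,t)$. These two conclusions exclude each other, so all branches are of the same kind.

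If all branches have $\alpha=0$, then $g$ is a constant multiple of $x_1$, a contradiction. So all have $\alpha\neq0$. The coefficient of $t_1^j$ in $F$ is homogeneous with a nonzero constant term, so it is a constant $\gamma\ne0$. Let $e(x)$ be the coefficient of $t_1^{j-1}t_2$ in $F$. The polynomial
\[
j\gamma\,q_2x_2-q_1x_1e(x)
\]
vanishes on every branch, and is therefore divisible by $g$. But it has a nonzero linear term, whereas $g\in(x_1,x_2)^2$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemmas~\ref{lem:range} and~\ref{lem:degrees}, the factor $A$ satisfies the inequalities of Theorem C.
\end{proof}

\begin{proof}[Proof of Corollary D]
If $\BQH(X)$ is regular, then it is reduced, and so is its generic fibre. The converse follows by applying Theorems A and B to each local factor.
\end{proof}

\section{Examples and expectations}\label{sec:ex}

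\subsection{Isotropic Grassmannians}

The only non-reduced local factor of $\QH(\IG(2,2n))$ is $K[x]/(x^{n-1})$, by \cite[Proposition 4.3]{CMMPS}. Generic semisimplicity was proved independently of regularity in \cite{Pe}. Theorem A thus gives the regularity of $\BQH(\IG(2,2n))$ and the $A_{n-1}$-unfolding of \cite{CMMPS}, with no convergence assumption.

\subsection{An obstruction to semisimplicity}

In the situation of Theorem A, the class of $W_0$ in its Milnor algebra is a scalar, so $A$ is conformal. For $r\ge2$, Theorem C then shows that its generator has degree $1/(r+1)$. Hence the eigenvalues of $\mu_A$ are
\[
\frac{j}{r+1}-\frac12,\qquad j=1,\dots,r.
\]
If $\QH(X)$ has a factor $K[x]/(x^r)$ which is not conformal, or for which these eigenvalues are different, then $\BQH(X)$ is not generically semisimple. Similarly, a conformal factor of corank two must be the Milnor algebra of a quasi-homogeneous plane curve singularity. Both tests involve only three-point invariants.

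\subsection{A hypothesis on the local algebra is necessary}

Let $X$ be a smooth intersection of two quadrics, of even dimension $n\ge4$. Then $\BQH(X)$ is generically semisimple \cite{Hu}. By Beauville's presentation \cite{Be}, $\QH(X)$ has a local factor of dimension $n+5$ and corank $n+3$. An Artinian complete intersection of corank $k$ has dimension at least $2^k$, so this factor is not a complete intersection. By Proposition~\ref{prop:unf}, $\BQH(X)$ is not regular.

\subsection{The general case}

We expect this to be the only obstruction: $\BQH(X)$ should be regular if and only if it is generically semisimple and $\QH(X)$ is a local complete intersection. The ``only if'' part follows from Proposition~\ref{prop:unf}. The ``if'' part is proved above in the cases stated in Theorems A, B and C. To prove it in general by the same method, one would need to extend the non-vanishing in Theorem~\ref{thm:res} from plane curves to complete intersection curves. We have not been able to do this.

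\end{document}
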